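# Exact Minimax Risk and Sharp Statistical Limit of Low-rank Gaussian Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the low-rank Gaussian mixture model, each observation is an unknown matrix multiplied by a hidden sign and corrupted by Gaussian noise. Lyu and Xia determined the minimax rate for well-conditioned matrices up to a logarithmic factor. We first remove this factor from the bound for the maximum likelihood estimator, together with all conditions on the signal. We then determine the minimax risk with its exact constant as the dimension grows, for arbitrary sample size, rank, aspect ratio and singular values. The $n$ unlabelled observations are worth $nq_*$ labelled ones, where $q_*$ solves a scalar variational problem. Under a mild growth condition, this risk is attained without knowing the rank or the singular values. For sublinear rank the formula is explicit. It gives the sharp threshold for non-trivial estimation and shows that, for large samples, the risk jumps at this threshold.

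## 1 Introduction

Many data sets are collections of matrices, such as the layers of a network or the brain images of a cohort. The matrices often fall into hidden groups whose means have low rank. With known group labels, estimating the means would be a matrix denoising problem. How much is lost because the labels are hidden? At exactly which signal strength does estimation become possible? We answer both questions for two symmetric groups.

The *low-rank Gaussian mixture model* (LrMM) of Lyu and Xia (2023) is
$$X_i=s_iM+Z_i\in\mathbb R^{d_1\times d},\qquad i=1,\dots,n,\qquad d_1\le d. \tag{1}$$
The signs $s_i$ are uniform, the entries of $Z_i$ are standard normal, and all are independent. Let $p_M$ be the density of $X_i$. We write $|\cdot|$ for the Frobenius norm, $\|\cdot\|$ for the operator norm, and $M_{[k]}$ for a best rank-$k$ approximation. The singular values of $M$ are $\sigma=(\sigma_1\ge\dots\ge\sigma_{d_1})$, and $\theta=|M|$. The loss is $\ell(\hat M,M)=\min_\pm|\hat M\pm M|$.

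For a fixed $\kappa\ge1$, let $\mathcal M(r,\lambda)$ consist of the rank-$r$ matrices with $\lambda\le\sigma_r\le\sigma_1\le\kappa\lambda$. For $r\ll d_1\asymp d$, Lyu and Xia proved a minimax lower bound of order
$$\min\Big\{\sqrt{dr/n}+\lambda^{-1}\sqrt{d/n},\ \lambda\sqrt r\Big\}. \tag{2}$$
Their bound for the maximum likelihood estimator (MLE) has an extra factor $\sqrt{\log(nd)}$. When $n\le dr\log(nd)$, it also requires $r^{-1/2}\lesssim\lambda\lesssim\sqrt d$. Their spectral estimator has no logarithmic loss, but needs $\lambda\gtrsim d^{1/2}n^{-1/4}$.

Our contributions are as follows. We prove that the MLE attains (2) over the whole range, and then go from the rate to the risk itself. Let $\pi_\sigma$ be the uniform distribution on the set $\mathcal O(\sigma)$ of matrices with singular values $\sigma$. For $M\sim\pi_\sigma$ and $g\sim N(0,1)$, define
$$\mathcal E(h)=\mathbb E\big|M-\mathbb E[M\mid \sqrt hM+Z_1]\big|^2,\qquad T(m)=\mathbb E\tanh(m+\sqrt m\,g).$$
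Thus $\mathcal E(h)$ is the Bayes risk with $h$ labelled observations. We show that, away from its jumps, the minimax risk over $\mathcal O(\sigma)$ is $(1+o(1))\sqrt{\mathcal E(nq_*)}$, where
$$q_*\in\mathop{\rm arg\,max}_{0\le q<1}\int_0^q\big[\theta^2-\mathcal E(nu)-T^{-1}(u)\big]\,du. \tag{3}$$
This also gives the exact risk over $\mathcal M(r,\lambda)$.

For $r=o(d)$ and a strong signal, the risk is asymptotically $\sqrt{r(d_1+d)/(nT(\theta^2))}$. For square matrices with $r=o(d)$ equal singular values, the statistical limit is $\lambda\sim\sqrt{d/n}$ when $n\ll rd$. It is $\lambda\approx1.68\,(d/(nr))^{1/4}$ when $n\gg rd$.

The closest exact results concern Bayesian spiked models. Barbier, Macris and Miolane (2017) computed the mutual information of rank-one tensors with i.i.d. factors and proportional dimensions, which corresponds to $r=1$ and $n\asymp d_1\asymp d$. Chen, Mourrat and Xia (2021) and Rossetti and Reeves (2025) treat fixed ranks. Montanari and Wu (2024) treat spiked matrices with diverging aspect ratio. Formulas that reduce a structured spike to a denoising problem appear in Aubin et al. (2019) and Xu et al. (2025). Formula (3) has the replica-symmetric form familiar from these works. Our theorem establishes it for every scaling of $(n,d_1,d,\sigma)$ at once, with an error that is small relative to the risk even when the risk is $o(\theta)$. For mixtures without matrix structure, see Wu and Zhou (2021) and Doss et al. (2023). For clustering in LrMM, see Lyu and Xia (2022).

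Section 2 treats the MLE, Section 3 the exact risk, and Section 4 the explicit formula and phase transitions. Section 5 lists open questions. Proofs are in the appendices.

## 2 Maximum likelihood estimator without logarithmic loss

The analysis starts from a two-sided comparison of the densities. It is related to bounds of Davies et al. (2022) and to Lemmas 1 and 2 of Lyu and Xia (2023), and it stays informative at every distance.

**Lemma 1.** *There are absolute constants $c,C>0$ such that, for all $M,B$ and with $\varrho=1\wedge(|M|+|B|)$,*
$$\int\sqrt{p_Mp_B}\le e^{-c\varrho^2\ell(B,M)^2},\qquad \int p_M^2/p_B\le e^{C\varrho^2\ell(B,M)^2}.$$

The second ingredient is that the average log-likelihood at $B$ becomes convex after adding $|B|^2/2$. It is therefore controlled by its values on a finite net, however large the signal is.

**Theorem 1.** *Let $M$ be any matrix, $n\ge1$ and $1\le r\le d_1$. Let $\hat M$ be an estimator of rank at most $r$ whose likelihood is at least that of $M_{[r]}$. For $x>0$ put $\nu=\sqrt{(rd+x)/n}$. With probability at least $1-2e^{-x}$,*
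$$\ell(\hat M,M)\le C\Big(|M-M_{[r]}|+\nu+\min\{\nu/\theta,\sqrt\nu\}\Big),$$
*where $C$ is an absolute constant.*

The theorem applies to the MLE under the rank constraint alone. When $M\in\mathcal M(r,\lambda)$, it also applies to the MLE over $\mathcal M(r,\lambda)$. That estimator always has error $O(\lambda\sqrt r)$, so it attains (2) in expectation.

The following quantities are used throughout:
$$\tau=T(\theta^2)\asymp1\wedge\theta^2,\qquad \gamma=n\tau,\qquad N=\gamma\theta^2,\qquad D=\sum_j\min\{\gamma\sigma_j^2,d\}.$$
Let $\tilde M$ be the MLE of rank at most $\#\{j:\gamma\sigma_j^2\ge d\}$, which is $0$ if this number is zero. Integrating the tail bound gives
$$\mathbb E\,\ell(\tilde M,M)^2\le CD/\gamma. \tag{4}$$

## 3 Exact minimax risk and adaptive estimation

For $\sigma\ne0$, let
$$R_n(\sigma)=\inf_{\hat M}\sup_{M\in\mathcal O(\sigma)}\mathbb E\,\ell(\hat M,M),\qquad \rho_n(\sigma)=\sqrt{\mathcal E(nq_*)}\,/\,\theta.$$
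Here estimators may be randomized, and $q_*$ is the smallest maximizer in (3).

We first describe the optimal estimator. It depends on $\epsilon\in(0,1/2)$ and on a prior $\bar\pi$ that is a finite mixture of the distributions $\pi_{\sigma'}$. Put $t_0=(1-\epsilon)^2$, and let $t_1<t_2$ trisect $[t_0,1]$. View the $X_i$ as the rows of an $n\times d_1d$ matrix $\mathbf X$, whose signal part is $\Theta=s\otimes M$.

- *Step 1 (Noise splitting).* Set $\mathbf X_t=t\mathbf X+\mathbf B_t$, where $\mathbf B$ is an independent standard Brownian bridge. Then $\mathbf X_t-t\Theta$ is a Brownian motion.
- *Step 2 (Direction).* Draw $t$ uniformly from $[t_1,t_2]$. Let $\hat\Theta_t$ be the posterior mean of $\Theta$ given $\mathbf X_t$ under $\bar\pi$. Let $e$ be a leading right singular vector of $\hat\Theta_t$, chosen uniformly among all of them.
- *Step 3 (Scale).* Output $\hat M=\hat b\,e$, where $\hat b\ge0$ and
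$$\hat b^2=\frac1{1-t_2}\left(\frac{|(\mathbf X_1-\mathbf X_{t_2})e|^2}{n(1-t_2)}-1\right)_+ .$$

If $\sigma$ is known, take $\bar\pi=\pi_\sigma$. Otherwise use the following *universal prior*. Draw $i$ uniformly from $\{0,\dots,d\}$. Draw independent $k_1,\dots,k_{d_1}$ with $\mathbb P(k_j=k)=1/(2dk(k+1))$ for $1\le k\le2^d$ and the remaining mass at zero. Set $\sigma'_j=2^{-i}\sum_{l\ge j}k_l$.

**Theorem 2.** *Let $d\to\infty$, with $n$, $d_1\le d$ and $\sigma\ne0$ depending on $d$ in any way. Fix $\epsilon\in(0,1/2)$ and write $\rho_\pm=\rho_n((1\pm\epsilon)\sigma)$.*

1. *The minimax risk satisfies*
$$(1-o(1))\,\theta\rho_+\ \le\ R_n(\sigma)\ \le\ (1+o(1))\,\theta\rho_- .$$
2. *If $N\to\infty$ and $\log(n+\theta)=o(d)$, the estimator with the universal prior satisfies $\ell(\hat M,M)\le(1+o_{\mathbb P}(1))\theta\rho_-$, uniformly over $\mathcal O(\sigma)$.*
3. *If $\log(n+\lambda)=o(d)$, the minimax risk over $\mathcal M(r,\lambda)$ lies between $(1-o(1))\sup_\sigma\theta\rho_+$ and $(1+o(1))\sup_\sigma\theta\rho_-$. The suprema run over the spectra in the class.*

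The function $t\mapsto\rho_n(t\sigma)$ is non-increasing. The slack $\epsilon$ accommodates its jumps, which do occur (Corollary 2). Part 2 says that one estimator is asymptotically as good as the best estimator that is told all the singular values.

The next lemma gives the order of $\mathcal E$. Together with Theorem 2 and (4), it shows that $R_n(\sigma)^2\asymp D/\gamma$, which extends (2) to arbitrary spectra.

**Lemma 2.** *For $d\ge2$ and $h>0$, we have $\mathcal E(h)\asymp\sum_j\min\{\sigma_j^2,d/h\}$ with absolute constants. If $d\to\infty$ and $h\theta^2=o(d)$, then $\mathcal E(h)=(1-o(1))\theta^2$.*

## 4 Explicit risk and sharp phase transitions

For sublinear rank, $\mathcal E$ has a closed form. With $\beta=d_1/d$, define
$$\chi(x)=\frac{(x^2-\beta)_+^2}{x^2(x+\beta)(x+1)},\qquad \mathcal E^\circ(h)=\sum_j\sigma_j^2\big[1-\chi(h\sigma_j^2/d)\big].$$
For fixed rank, this is the error of optimal singular value shrinkage (Nadakuditi, 2014; Gavish and Donoho, 2017). Pourkamali, Barbier and Macris (2024) treat symmetric matrices of sublinear rank. We need relative accuracy for all spectra, and obtain it by the resolvent method of Benaych-Georges and Nadakuditi (2012).

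**Theorem 3.** *Suppose $\sigma$ has $r=o(d)$ nonzero entries. Then $\mathcal E(h)=(1+o(1))\mathcal E^\circ(h)$ uniformly in $h$ and $\sigma$. The bounds in parts 1 and 3 of Theorem 2 remain true when $\rho_n$ is replaced by its analogue $\rho_n^\circ$ computed from $\mathcal E^\circ$.*

**Corollary 1.** *If $r=o(d)$ and $\gamma\sigma_r^2/d\to\infty$, then, whatever the condition number,*
$$R_n(\sigma)=(1+o(1))\sqrt{\frac{r(d_1+d)}{n\,T(\theta^2)}}.$$

So for strong signals, hiding the labels multiplies the effective sample size by $T(\theta^2)$. We now turn to the statistical limit. For $x\ge1$ let $f(x)=x-x^{-1}-2\log x$, and define
$$\lambda_c^2=\frac dn\,\inf_{0<q<1}\ \frac1q\,f^{-1}\Big(\frac n{rd}\int_0^qT^{-1}(u)\,du\Big),\qquad K_*=\min_{x>1}\frac{x^2}{2f(x)}\approx7.90 .$$

**Corollary 2.** *Let $d_1=d$, $r=o(d)$ and $\sigma_1=\dots=\sigma_r=\lambda$.*

1. *Fix $\epsilon>0$. If $\lambda\le(1-\epsilon)\lambda_c$, then $R_n/\theta\to1$. If $\lambda\ge(1+\epsilon)\lambda_c$, then $\limsup R_n/\theta<1$.*
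2. *If $n/(rd)\to0$, then $\lambda_c\sim\sqrt{d/n}$. If also $n\lambda^2/d\to x\in(1,\infty)$, then $R_n^2/\theta^2\to1-(1-1/x)^2$.*
3. *If $n/(rd)\to\infty$, then $\lambda_c\sim(K_*d/(nr))^{1/4}$. If also $nr\lambda^4/d\to K\in(K_*,\infty)$, then $R_n^2/\theta^2\to1-x_K/K$, where $x_K$ is the largest root of $x^3=K(x-1)^2$.*

The transition in part 2 is continuous. In part 3, $R_n/\theta$ drops from $1$ to about $0.59$ as $\lambda$ crosses $\lambda_c$.

## 5 Discussion

Our results are statistical, and we do not claim that either estimator runs in polynomial time. The low-degree evidence of Lyu and Xia (2023) suggests that this is impossible near $\lambda_c$ for small ranks and large samples. Theorem 2 does not describe the risk within a vanishing window around a jump. For $r\asymp d$ it expresses the risk through $\mathcal E$, which we do not evaluate; see Troiani et al. (2022) for that denoising problem. We also leave open the exact constant of the MLE and the case of more than two components.

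## Appendix A. Proofs of the main results

### A.1 Proof of Theorem 1

Let $\mathcal L(B)=n^{-1}\sum_i\log(p_B/p_M)(X_i)$. Since $p_B/p_0=e^{-|B|^2/2}\cosh\langle B,\cdot\rangle$, the function $\mathcal L$ is even and $\mathcal L(B)+|B|^2/2$ is convex.

Let $\delta_0$ be the asserted bound with a large constant $C_0$. Put $\delta_j=2^j\delta_0$ and $\varrho_j=1\wedge(\theta+\delta_j)$, so that $\varrho_j\delta_j\ge2^jC_0\nu$. For $(\delta,\varrho)=(\delta_j,\varrho_j)$, consider the shell
$$\mathcal S=\{B:\operatorname{rank}B\le r,\ \delta\le\ell(B,M)=|B-M|\le2\delta\}.$$
We claim that, with $c$ and $C$ independent of $C_0$,
$$\mathbb P\big(\sup\nolimits_{\mathcal S}\mathcal L>-c\varrho^2\delta^2\big)\le Ce^{-cn\varrho^2\delta^2}. \tag{5}$$

Let $\mathbb B$ be the set of matrices of rank at most $2r$ and norm at most one. For $\eta\le1$ it has an $\eta$-net of size $(C/\eta)^{Crd}$ (Candès and Plan, 2011, Lemma 3.1). Also $\mathcal S\subset M_{[r]}+3\delta\mathbb B$.

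**Case 1: $\theta+\delta\ge1$.** Let $\mathcal N\subset\mathbb B$ be a $1/4$-net. The difference between a point of $\mathbb B$ and its nearest net point is a sum of two elements of $\frac14\mathbb B$. Comparing support functions gives $\mathbb B\subset2\operatorname{conv}\mathcal N$.

Let $\mathcal N'\subset\mathcal S$ be an $\eta\delta$-net, with $\eta\le1/4$. Every $B\in\mathcal S$ is a convex combination of points of $\mathcal P=\mathcal N'+2\eta\delta\mathcal N$ that lie within $3\eta\delta$ of $B$. Convexity gives
$$\sup\nolimits_{\mathcal S}\mathcal L\le\max\nolimits_{\mathcal P}\mathcal L+\tfrac92\eta^2\delta^2 .$$
Each $B\in\mathcal P$ has $\ell(B,M)\ge\delta/2$ and $|M|+|B|\ge\max(\theta,\delta/2)\ge1/3$. Lemma 1 and Markov's inequality for $e^{n\mathcal L(B)/2}$ give $\mathbb P(\mathcal L(B)>-c\delta^2)\le e^{-cn\delta^2}$. Choose $\eta$ small, then $C_0$ large. A union bound over $\mathcal P$ proves (5).

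**Case 2: $\theta+\delta<1$.** We have $|\log\cosh a-\log\cosh b|\le|a-b||a+b|/2$. So on $\mathcal S\cup\{M\}$, the centered summands of $\mathcal L(B)-\mathcal L(B')$ have sub-exponential norm at most $C\varrho|B-B'|$. Apply Bernstein's inequality and chaining for mixed tails (Dirksen, 2015, Theorem 3.5), with the covering bound above. For $u\ge1$, with probability at least $1-Ce^{-u}$,
$$\sup\nolimits_{\mathcal S}|\mathcal L-\mathbb E\mathcal L|\le C\varrho\delta\Big(\sqrt{\tfrac{rd+u}n}+\tfrac{rd+u}n\Big).$$
Lemma 1 and Jensen's inequality give $\mathbb E\mathcal L\le-c\varrho^2\delta^2$ on $\mathcal S$. Taking $u$ to be a small multiple of $n\varrho^2\delta^2$ proves (5).

Finally, the second bound of Lemma 1 and Markov's inequality give, with probability at least $1-e^{-x}$,
$$\mathcal L(M_{[r]})\ge-C\varrho_0^2|M-M_{[r]}|^2-x/n\ge-C'C_0^{-2}\varrho_0^2\delta_0^2 .$$
For large $C_0$, the probabilities in (5) sum to at most $e^{-x}$. Outside these events neither $\hat M$ nor $-\hat M$ lies in a shell, so $\ell(\hat M,M)<\delta_0$. ∎

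### A.2 Proof of Theorem 2

We use the I-MMSE identity of Guo, Shamai and Verdú (2005): in a Gaussian channel, the derivative of the mutual information in the signal-to-noise ratio is half the minimum mean squared error.

The following facts about the binary channel are standard. The function $T$ is an increasing bijection from $[0,\infty)$ onto $[0,1)$. It satisfies $T(m)=\mathbb E\tanh^2(m+\sqrt mg)$ and $m/(1+m)\le T(m)\le m\wedge1$. Moreover,
$$\psi(m):=\mathbb E\log\cosh(m+\sqrt mg)-\tfrac m2=\tfrac12\int_0^mT\ \ge\ \tfrac m2-\log2 .$$
Put $\psi^*(q)=\frac12\int_0^qT^{-1}$. Young's inequality gives $\psi(m)\ge qm/2-\psi^*(q)$, with equality at $q=T(m)$. In particular $0\le\psi^*\le\log2$.

We also need two lemmas.

**Lemma 3.** *(a) For $b\ge0$, the function $\phi_b(x)=\mathbb E\log\cosh(b(b+x+g))$ satisfies*
$$0\le\phi_b(x)-\phi_b(0)-\phi_b'(0)x\le C(b^2\wedge1)x^2.$$
*(b) Let $X\sim p_M$ and $\Gamma_X(B)=\tanh(\langle X,B\rangle)B$. If $|B|\le\theta$, then $\mathbb E|\Gamma_X(M)-\Gamma_X(B)|^2\le C\tau|M-B|^2$.*

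For a continuous non-increasing function $\mathcal A:[0,\infty)\to[0,\theta^2]$, set
$$\Phi^{\mathcal A}_t(x)=\int_0^x\Big[\theta^2-\mathcal A(y)-\tfrac1tT^{-1}\big(\tfrac y{nt}\big)\Big]dy,\qquad0\le x<nt .$$

**Lemma 4.** *Fix $0<t<t'$. Let $x$ maximize $\Phi_t^{\mathcal A}$ and let $x'$ maximize $\Phi_{t'}^{\mathcal B}$.*

*(a) We have $x=ntT(t(\theta^2-\mathcal A(x)))$. If $\mathcal A=\mathcal B$, then $x'\ge xt'/t$.*

*(b) Suppose that $\int_0^{C\gamma}|\mathcal A-\mathcal B|=o(N)$ for every fixed $C$, and that $\mathcal A(x)\le(1-c)\theta^2$ for a fixed $c>0$. Then eventually $x'\ge x+c'\gamma$ for a fixed $c'>0$.*

A change of variables in (3) gives $\theta^2\rho_n(\sqrt t\sigma)^2=\mathcal E(x_t)$, where $x_t$ is the smallest maximizer of $\Phi_t^{\mathcal E}$. By Lemma 4(a), this quantity is non-increasing in $t$, and $x_t\le ntT(t\theta^2)$. Lemma 2 then gives
$$\theta^2\rho_\pm^2\ge cD/\gamma. \tag{6}$$

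It suffices to argue along subsequences. We assume $D\to\infty$ until the end of Step 7. Constants may depend on $\epsilon$.

Draw $M\sim\pi_\sigma$. Introduce side information $Y_h=hM+W_h$, where $W$ is an independent Brownian motion. Given $X_1,\dots,X_k$ and $(Y_u)_{u\le h}$, let $\bar M_{k,h}$ be the posterior mean of $M$. Let $v_{k,h}$ be the operator norm of the posterior covariance. Define
$$L_{k,h}=|M-\bar M_{k,h}|^2,\qquad \mathcal E_k(h)=\mathbb EL_{k,h},\qquad m_k(h)=\theta^2-\mathcal E_k(h),$$
$$\omega_k(h)=\mathbb E|L_{k,h}-\mathcal E_k(h)|+\mathbb Ev_{k,h}.$$
The posterior mean of $L_{k,h}$ is $\theta^2-|\bar M_{k,h}|^2$, so
$$\mathbb E\big||\bar M_{k,h}|^2-m_k(h)\big|\le\omega_k(h). \tag{7}$$
Let $\delta\asymp1/\log D$ and $H=[\delta\gamma,2\gamma]$. For $h\ge\delta\gamma$, Lemma 2 gives
$$\mathcal E_k(h)\le\mathcal E(h)\le CD/(\delta\gamma). \tag{8}$$

Steps 1–3 are a discrete form of adaptive interpolation (Barbier and Macris, 2019). Observations are treated one at a time, as in Reeves and Pfister (2019). The task is to keep every error below $D$, which may be far smaller than the total signal $N$.

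**Step 1: concentration of the posterior.** We show that, for $k\le n$,
$$\int_H\omega_k(h)\,dh\le CD^{5/6}/\delta . \tag{9}$$
Drop the index $k$ from $\bar M$, $L$ and $v$. Let
$$\Lambda_h(B)=\sum_{i\le k}\log\cosh\langle X_i,B\rangle+\langle Y_h,B\rangle,\qquad \iota_h=\Lambda_h(M)-\log\int e^{\Lambda_h}d\pi_\sigma.$$
By symmetry, the law of $\iota_h$ given $(s,M)$ does not depend on $(s,M)$. Its gradient in $W_h$ is $M-\bar M_h$. Its gradient in $Z_i$ is $\Gamma_{X_i}(M)$ minus the posterior mean of that vector. Replacing this posterior mean by $\Gamma_{X_i}(\mathbb E[M\mid Y_h])$ can only increase the mean square. The Gaussian Poincaré inequality, Lemma 3(b) and (8) therefore give
$$\operatorname{Var}\iota_h\le(h+Ck\tau)\mathcal E(h)\le CD/\delta\qquad(\delta\gamma\le h\le3\gamma).$$

Itô's formula gives $d\iota_h=\frac12L_h\,dh+\langle M-\bar M_h,dW_h\rangle$. Take $w=\gamma D^{-1/3}$. For $h\in H$, the average $w^{-1}\int_h^{h+w}L_u\,du$ then has standard deviation at most $C\sqrt{D/\delta}/w$.

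Put $\Delta(h)=\mathcal E_k(h)-\mathcal E_k(h+w)$. For $u\in[h,h+w]$ we have $\mathbb E|\bar M_u-\bar M_h|^2\le\Delta(h)$, and hence $\mathbb E|L_u-L_h|\le2\sqrt{\mathcal E_k(h)\Delta(h)}$.

Consider the coordinate of $M$ along a top eigenvector of the posterior covariance at time $h$. The increment $Y_{h+w}-Y_h$ estimates it with mean squared error $1/w$. Thus $\mathbb Ev_h\le\Delta(h)+1/w$. Altogether,
$$\omega_k(h)\le4\sqrt{\mathcal E_k(h)\Delta(h)}+C\sqrt{D/\delta}/w+\Delta(h)+1/w .$$
By (8), $\int_H\mathcal E_k\le CD/\delta$ and $\int_H\Delta\le w\mathcal E(\delta\gamma)\le CD^{2/3}/\delta$. The Cauchy–Schwarz inequality gives (9).

**Step 2: the value of one observation.** Let $F_k(h)$ be the Kullback–Leibler divergence of the law of $(X_1,\dots,X_k,Y_h)$ from its law when $M=0$. By I-MMSE, $F_k'=m_k/2$, so $F_k$ is convex. We claim that
$$0\le F_{k+1}(h)-F_k(h)-\psi(m_k(h))\le\mathrm{err}_k(h), \tag{10}$$
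where
$$\mathrm{err}_k(h)=\tfrac12\big[m_k(h+1)-m_k(h)\big]+C\tau\omega_k(h).$$

Let $\mu$ be the posterior at $(k,h)$, with mean $\bar M$, and let $p_\mu=\int p_B\,\mu(dB)$. The chain rule gives
$$F_{k+1}(h)-F_k(h)=\mathbb E\,\mathrm{KL}(p_\mu\|p_{\bar M})+\mathbb E\log(p_{\bar M}/p_0)(X_{k+1}).$$
The first term is nonnegative. Revealing the label bounds it by
$$\mathbb E\,\mathrm{KL}\big(\mu*N(0,I)\,\|\,N(\bar M,I)\big)=F_k(h+1)-F_k(h)-\tfrac12m_k(h)\le\tfrac12[m_k(h+1)-m_k(h)].$$

Put $b=|\bar M|$ and $x=\langle M-\bar M,\bar M\rangle/b$, with $x=0$ if $b=0$. The second term equals $\mathbb E[\phi_b(x)-b^2/2]$. Under $\mu$, the variable $x$ has mean zero and variance at most $v_{k,h}$. By Lemma 3(a), the second term exceeds $\mathbb E\psi(b^2)$ by an amount in $[0,C\tau\mathbb Ev_{k,h}]$. Finally, $\psi$ is convex and $\tau/2$-Lipschitz on $[0,\theta^2]$. So (7) gives $0\le\mathbb E\psi(b^2)-\psi(m_k(h))\le\tau\omega_k(h)$. This proves (10).

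**Step 3: the value of all observations.** Define
$$V(h)=\max_{0\le q<1}\{F_0(h+nq)-n\psi^*(q)\}.$$
Let $q_h\le\tau$ be the smallest maximizer; at $h=0$ it is $q_*$. We claim that
$$|F_n(h)-V(h)|\le CD^{11/12}/\delta\qquad(\delta\gamma\le h\le5\delta\gamma). \tag{11}$$

Revealing all labels shows that $F_0(h+n)-n\log2\le F_n(h)\le F_0(h+n)$. The same bounds hold for $V(h)$. So we may assume $n\ge\sqrt D$. Then $\mathcal E(\delta\gamma)/\tau\le C\sqrt D/\delta$: the ratio is at most $2$ if $\theta\le1$, and otherwise (8) applies with $\tau\ge1/2$. Together with (9), this gives
$$\sum_{k<n}\int_H\mathrm{err}_k\le n\mathcal E(\delta\gamma)+C\gamma D^{5/6}/\delta\le C\gamma D^{5/6}/\delta. \tag{12}$$

Draw $h_n$ uniformly from $[h,h+\gamma D^{-1/12}]$. For $k=n-1,\dots,0$, set $a_k=T(m_k(h_{k+1}))$ and $h_k=h_{k+1}+a_k$. Since $a_k\le\tau$, all these points lie in $H$. By (10), Young's equality and convexity of $F_k$,
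$$F_{k+1}(h_{k+1})\le F_k(h_k)-\psi^*(a_k)+\mathrm{err}_k(h_{k+1}).$$
Summing over $k$ and using convexity of $\psi^*$ gives $F_n(h_n)\le V(h_n)+\sum_k\mathrm{err}_k(h_{k+1})$.

Each map $h_{k+1}\mapsto h_k$ has difference quotients at least one. Hence every $h_k$ has density at most $D^{1/12}/\gamma$. By (12), the expected sum of the errors is at most $CD^{11/12}/\delta$.

For the reverse bound, take $a_k=q_h$ for all $k$. Since $q_h\le1$, the left inequality in (10) and Young's inequality give
$$F_{k+1}(h_{k+1})\ge F_k(h_k)-\psi^*(q_h)-\mathrm{err}_k(h_{k+1}).$$
We sum and average in the same way.

It remains to replace $h_n$ by $h$. After subtracting $u\theta^2/2$, the functions $F_n(u)$, $V(u)$ and $F_0(u+nq_h)$ are $\mathcal E(\delta\gamma)$-Lipschitz for $u\ge\delta\gamma$. By (8), the replacement costs at most $CD^{11/12}/\delta$. This proves (11).

**Step 4: the posterior error and the lower bound.** The convex function $V$ has subgradient $\frac12[\theta^2-\mathcal E(h+nq_h)]$ at $h$. For $h\in[2\delta\gamma,4\delta\gamma]$, the derivative $F_n'(h)$ lies between the chord slopes of $F_n$ over $[\delta\gamma,2\delta\gamma]$ and $[4\delta\gamma,5\delta\gamma]$. Writing $h'=5\delta\gamma$, we obtain from (11)
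$$\mathcal E(h'+nq_{h'})-o(D/\gamma)\le\mathcal E_n(h)\le\mathcal E(nq_*)+o(D/\gamma).$$

Apply Lemma 4(b) with $\mathcal A=\mathcal E(h'+\cdot)$, $\mathcal B=\mathcal E$, $t=1$ and $t'=(1+\epsilon)^2$. Here $\int|\mathcal A-\mathcal B|\le h'\theta^2=o(N)$. Along a subsequence, either $\mathcal E(h'+nq_{h'})/\theta^2\to1$, or eventually $x_{t'}\ge h'+nq_{h'}$. In both cases $\mathcal E(h'+nq_{h'})\ge(1-o(1))\theta^2\rho_+^2$. By (6), uniformly in $h\in[2\delta\gamma,4\delta\gamma]$,
$$(1-o(1))\theta^2\rho_+^2\le\mathcal E_n(h)\le(1+o(1))\theta^2\rho_n(\sigma)^2 . \tag{13}$$
If $h$ is drawn uniformly from this interval, (9) gives
$$\mathbb E\,\omega_n(h)=o(D/\gamma). \tag{14}$$

Now let $\hat M$ be any estimator. Let $e_\pm$ be unit vectors parallel to $\pm\hat M-\bar M_{n,h}$. Projecting orthogonally to these directions gives
$$\ell(\hat M,M)^2\ge L_{n,h}-\sum_\pm\langle e_\pm,M-\bar M_{n,h}\rangle^2 .$$
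The sum has mean at most $2\mathbb Ev_{n,h}$. By (6), (13) and (14), $\ell(\hat M,M)\ge(1-o_{\mathbb P}(1))\theta\rho_+$. This proves the lower bounds in parts 1 and 3.

**Step 5: removing the side information.** In Steps 5 and 6, assume $\rho_-\le1-c$. Draw $h$ uniformly from $[\gamma/\log D,2\gamma/\log D]$, and treat it as known.

The rows of $\mathbf X_t/\sqrt t$ follow model (1) with signal $\sqrt tM$. The matrix $Y_h/\sqrt t$ is side information for that model at level $h/t$. Its values of $\gamma$ and $D$ are comparable to ours. So (13) and (14) apply to it, uniformly in $t\in[t_0,1]$.

Let $\Theta_t^0=\mathbb E[\Theta\mid\mathbf X_t]$ and $\Theta_t^Y=\mathbb E[\Theta\mid\mathbf X_t,Y_h]$, both under $\pi_\sigma$. For fixed $h$,
$$I(\Theta;\mathbf X_t)-I(\Theta;\mathbf X_t\mid Y_h)=I(Y_h;\mathbf X_t)\le I(Y_h;M).$$
I-MMSE therefore gives
$$\tfrac12\int_{t_1}^{t_2}\mathbb E|\Theta_t^Y-\Theta_t^0|^2dt=I(Y_h;\mathbf X_{t_2})-I(Y_h;\mathbf X_{t_1})\le I(Y_h;M\mid\mathbf X_{t_1}).$$
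Compute the estimator $\tilde M$ of (4) from $\mathbf X_{t_1}$, rescaled to estimate $M$. Using $\frac12\sum_\pm N(\pm h\tilde M,hI)$ as a reference law for $Y_h$ gives
$$I(Y_h;M\mid\mathbf X_{t_1})\le\log2+\tfrac h2\mathbb E\,\ell(\tilde M,M)^2=o(D).$$

Let $P_\pi$ be the law of $\mathbf X$ under a prior $\pi$. The mismatched estimation identity of Verdú (2010) states that
$$\tfrac12\int_0^1\mathbb E|\hat\Theta_t-\Theta_t^0|^2dt=\mathrm{KL}(P_{\pi_\sigma}\|P_{\bar\pi}).$$
The right side vanishes if $\bar\pi=\pi_\sigma$. We check that it is $o(D)$ for the universal prior, under the assumptions of part 2.

Since $\mathcal E(\gamma)\le\theta^2\rho_-^2$, Lemma 2 gives $N\gtrsim d$. Hence $D\ge N\wedge d\gtrsim d$. Choose $i$ with $\sqrt{\gamma d}\le2^i<2\sqrt{\gamma d}$; eventually $0\le i\le d$. Round each $\sigma_j$ down to a multiple $\sigma_j'$ of $2^{-i}$. Coupling the singular vectors and using Lemma 1 gives
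$$\mathrm{KL}(P_{\pi_\sigma}\|P_{\pi_{\sigma'}})\le C\gamma|\sigma-\sigma'|^2\le C.$$
With $k_j=2^i(\sigma_j'-\sigma_{j+1}')\le e^{o(d)}$, it follows that
$$\mathrm{KL}(P_{\pi_\sigma}\|P_{\bar\pi})\le C\log d+\sum_{j:k_j>0}\log\big(2dk_j(k_j+1)\big).$$
At most $D/d$ indices have $\gamma\sigma_j^2\ge d$, and each contributes $o(d)$. For the other indices in the sum, the numbers $2^i\sigma_j'$ are distinct positive integers, at most $2d$, whose squares sum to at most $4dD$. There are at most $(12dD)^{1/3}$ such indices, and each contributes $O(\log d)$. The total is $o(D)$.

Thus, for either prior and with $t$ uniform on $[t_1,t_2]$,
$$\mathbb E|\hat\Theta_t-\Theta_t^Y|^2=o(D). \tag{15}$$

**Step 6: the direction.** Condition on $(\mathbf X_u)_{u\le t}$ and $Y_h$; the pair $(\mathbf X_t,Y_h)$ is sufficient. Let $\bar s$ and $\bar M$ be the posterior means of $s$ and $M$, and let $v$ be the operator norm of the posterior covariance of $M$.

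Row $i$ of $\Theta_t^Y-\bar s\otimes\bar M$ is the posterior mean of $w_i(M-\bar M)$, where $w_i=\tanh\langle(\mathbf X_t)_i,M\rangle$. Its squared norm is at most $v$ times the posterior mean of $w_i^2$. We have $\sum_i\mathbb Ew_i^2\le\gamma$, and $v=o_{\mathbb P}(D/\gamma)$ by (14). With (15), this gives
$$|\hat\Theta_t-\bar s\otimes\bar M|^2=o_{\mathbb P}(D). \tag{16}$$

Next we bound $|\bar s|$ from below. Let $M_0=\mathbb E[M\mid\mathbf X_{t_0},Y_h]$ and $a=(\mathbf X_t-\mathbf X_{t_0})M_0\in\mathbb R^n$. Then $a$ equals $(t-t_0)\langle M,M_0\rangle s$ plus conditionally Gaussian noise of variance at most $\theta^2$ per coordinate. In particular $\mathbb E|a|^2\le n\theta^2(1+\theta^2)$.

Write $2\langle M,M_0\rangle=\theta^2+|M_0|^2-|M-M_0|^2$. By (7), (13) and (14), $\langle M,M_0\rangle$ is within $o(\theta^2)$ in $L^1$ of a function of $h$ that is at least $c'\theta^2$. Also $n\theta^2\to\infty$. Taking the posterior mean of $\langle s,a\rangle$ therefore gives $\langle\bar s,a\rangle\ge c''n\theta^2$ with probability tending to one. By Cauchy–Schwarz, $\gamma/|\bar s|^2=O_{\mathbb P}(1)$.

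Since $\hat\Theta_tee^\top$ is a best rank-one approximation of $\hat\Theta_t$,
$$|\bar s|\operatorname{dist}(\bar M,\mathbb Re)\le2|\hat\Theta_t-\bar s\otimes\bar M| .$$
By (16), $\operatorname{dist}(\bar M,\mathbb Re)^2=o_{\mathbb P}(D/\gamma)$. By (13), (14) and monotonicity of $\rho_n$, $|M-\bar M|\le(1+o_{\mathbb P}(1))\theta\rho_-$. Hence
$$\operatorname{dist}(M,\mathbb Re)\le(1+o_{\mathbb P}(1))\theta\rho_- . \tag{17}$$
If instead $\rho_-\to1$, then (17) is trivial.

**Step 7: the scale and the bound in expectation.** Let $b=|\langle e,M\rangle|$. Then
$$\ell(\hat M,M)^2=\operatorname{dist}(M,\mathbb Re)^2+(\hat b-b)^2.$$
The noise in $\mathbf X_1-\mathbf X_{t_2}$ is independent of $(e,s,M)$. Chebyshev's inequality gives
$$|\hat b^2-b^2|=O_{\mathbb P}\big((1+\theta)/\sqrt n\big)=O_{\mathbb P}(\theta/\sqrt\gamma).$$
On the event $b\ge\theta/2$, we get $(\hat b-b)^2=O_{\mathbb P}(1/\gamma)=o_{\mathbb P}(D/\gamma)$. On its complement, $(\hat b-b)^2\le|\hat b^2-b^2|=o_{\mathbb P}(\theta^2)$, while $\operatorname{dist}(M,\mathbb Re)^2\ge3\theta^2/4$. So (6) and (17) give $\ell(\hat M,M)\le(1+o_{\mathbb P}(1))\theta\rho_-$. The estimator is orthogonally equivariant in law, so its loss has the same law at every $M\in\mathcal O(\sigma)$. This proves part 2.

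For part 1, take $\bar\pi=\pi_\sigma$, put $u=\theta\rho_-$ and fix $K>2$. Output $\hat M$ if $\ell(\hat M,\tilde M)\le Ku$, and output $\tilde M$ otherwise. The loss is always at most $\ell(\tilde M,M)+Ku$. By (4) and (6), $\mathbb E\,\ell(\tilde M,M)^2\le Cu^2$, so events of vanishing probability contribute $o(u)$ to the risk. If $\hat M$ has loss at most $2u$ but is rejected, then $\ell(\tilde M,M)\ge(K-2)u$. This event contributes at most $Cu/(K-2)$. Letting $K\to\infty$ slowly proves the upper bound.

For part 3, note that $N$ and $D/\gamma$ vary by bounded factors over $\mathcal M(r,\lambda)$. The estimator $\tilde M$ defined for the spectrum $(\lambda,\dots,\lambda,0,\dots,0)$ satisfies (4) throughout the class, with $C$ depending on $\kappa$. Repeat the last argument with the universal prior and $u=\sup_\sigma\theta\rho_-$.

Finally, suppose that $D$ is bounded. Then $N=D$ eventually, and $\rho_-\to1$ by Lemma 2. The zero estimator gives the upper bounds. For the lower bounds, increase the sample size to $n'=\lceil n\sqrt d/N\rceil$. At this sample size $D=N\sim\sqrt d$, so $\rho_+\to1$ by Lemma 2. Step 4 gives $R_n\ge R_{n'}\ge(1-o(1))\theta$. ∎

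### A.3 Proof of Theorem 3

Rescale the denoising problem as $Y=A+Z$, where $Z$ has $N(0,1/d)$ entries and
$$A=\sqrt{h/d}\,M=U\operatorname{diag}(a_1,\dots,a_r)V^\top.$$
Let $\bar A=\mathbb E[A\mid Y]$, $c(a)=a\sqrt{\chi(a^2)}$ and $D_0=\sum_j(a_j^2\wedge1)$. By Lemma 2, it suffices to show, along every sequence, that
$$\mathbb E|\bar A-A|^2=\sum_j\big(a_j^2-c(a_j)^2\big)+o(D_0). \tag{18}$$
The ratio $(a^2-c(a)^2)/(a^2\wedge1)$ extends continuously to $(a,\beta)\in[0,\infty]\times[0,1]$. We may therefore replace $\beta$ by a subsequential limit in $[0,1]$.

Fix a small $\varepsilon>0$ and a large $L$. Let
$$a_\varepsilon^2=\sqrt\beta+\varepsilon,\qquad k=\#\{j:a_j\ge a_\varepsilon\},\qquad l=\#\{j:a_j>L\},\qquad K=\lceil\sqrt{rd}\rceil.$$
Then $k\le D_0/\varepsilon$ and $l\le D_0$.

**Step 1: reduction to singular vectors.** Write the singular value decomposition $Y=\sum_iy_i\hat u_i\hat v_i^\top$, and put $\xi_i=\hat u_i^\top A\hat v_i$. The estimator $\bar A$ is the gradient of the convex, orthogonally invariant function $Y\mapsto d^{-1}\log\mathbb E_Ae^{d\langle Y,A\rangle}$. Hence $\bar A=\sum_i\eta_i\hat u_i\hat v_i^\top$ with $\eta_1\ge\eta_2\ge\dots\ge0$ (Lewis, 1995). Since $\eta_i=\mathbb E[\xi_i\mid Y]$,
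$$\mathbb E|\bar A-A|^2=\mathbb E\Big[|A|^2-\sum_{i\le k}\xi_i^2\Big]+\mathbb E\sum_{i\le k}(\xi_i-\eta_i)^2-\mathbb E\sum_{i>k}\eta_i^2 . \tag{19}$$
The middle term is at most $\mathbb E\sum_{i\le k}(\xi_i-c(a_i))^2$. Weyl's inequality gives
$$0\le|A|^2-\sum_{i\le k}\xi_i^2\le|A-Y_{[k]}|^2\le C_\varepsilon D_0(1+\|Z\|^2),\qquad|\xi_i-c(a_i)|\le C+2\|Z\| .$$
The projection of $A$ onto $\operatorname{span}\{\hat u_i:i>k\}$ has operator norm at most $2+2\|Z\|$. Applying it to the columns of $V$ gives
$$\Xi:=\sum_{i>k}|A^\top\hat u_i|^2\le CD_0(1+\|Z\|^2), \tag{20}$$
with $C$ absolute. These bounds give uniform integrability, so estimates in probability suffice.

**Step 2: random matrix facts.** Condition on $U,V$, and let $P_U,P_V$ be the projections onto their column spaces. Put
$$E=P_UZP_V,\qquad A'=A+E,\qquad B=YV,\qquad S=ZP_V^\perp Z^\top.$$
Then $YY^\top=BB^\top+S$. The Wishart matrix $S$ is orthogonally invariant and independent of $B$. Let $a_i'$ be the singular values of $A'$, and let $\lambda_i(\cdot)$ denote the $i$-th largest eigenvalue. Below, $o(1)$ means convergence in probability, uniformly in $i$, and in operator norm for matrices.

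Since $r=o(d)$, standard Gaussian matrix bounds (Vershynin, 2018) give $\|Z\|\le1+\sqrt\beta+o(1)$ and
$$E=o(1),\qquad V^\top Z^\top ZV=\beta I+o(1),\qquad U^\top ZZ^\top U=I+o(1).$$
Therefore $\lambda_i(B^\top B)=a_i'^2+\beta+o(1)$ and $a_i'=a_i+o(1)$.

By the Marchenko–Pastur law (Bai and Silverstein, 2010), $\lambda_i(S)=z_0+o(1)$ for $i\le(k+K)\wedge d_1$, where $z_0=(1+\sqrt\beta)^2$. For $z>z_0$, let $G(z)$ be the limit of $d_1^{-1}\operatorname{tr}(z-S)^{-1}$. For $a^2>\sqrt\beta$, at the point $z(a)=(a^2+\beta)(a^2+1)/a^2$,
$$G=\frac1{a^2+\beta},\qquad-\frac1{G'}=(a^2+\beta)^2\Big(1-\frac\beta{a^4}\Big).$$

Let $P$ project onto the span of the columns of $U$ and $B$. Locally uniformly in $z>z_0$,
$$PSP=P+o(1),\quad P(z-S)^{-1}P=G(z)P+o(1),\quad P(z-S)^{-2}P=-G'(z)P+o(1). \tag{21}$$
For $\beta=0$, this holds because $S=I+o(1)$. For $\beta>0$, condition on $B$ and on the eigenvalues of $S$. By concentration on the sphere, each quadratic form at a fixed unit vector is within $\eta$ of the normalized trace, except with probability $2e^{-c_z\eta^2d_1}$. A union bound over a net of $9^{2r}$ vectors and Lipschitz continuity in $z$ give (21).

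**Step 3: the indices $l<i\le k$.** For $z>\|S\|$, we have $y_i^2>z$ exactly when $\lambda_i(B^\top(z-S)^{-1}B)>1$. So (21) gives $y_i^2=z(a_i)+o(1)$ for these indices. It also gives $y_i^2\le z(a_\varepsilon)+o(1)$ for $i>k$.

Drop the index $i$. Put $b=B^\top\hat u=yV^\top\hat v$ and $x=Bb=(y^2-S)\hat u$. Applying (21) at $z=y^2$ gives
$$|x|^2=-1/G'+o(1),\qquad|b|^2=\langle\hat u,x\rangle=G|x|^2+o(1).$$
Also $AVb=P_Ux+o(1)$ and $|P_Ux|^2=|x|^2-\beta|b|^2+o(1)$. Consequently,
$$y\xi=\langle\hat u,AVb\rangle=G|P_Ux|^2+o(1)=-\frac{G(1-\beta G)}{G'}+o(1)=a^2-\frac\beta{a^2}+o(1).$$
That is, $\xi_i=c(a_i)+o(1)$.

**Step 4: the indices $i\le l$.** We have $S\preceq(1+L^{-1})PSP+(1+L)P^\perp SP^\perp$. The second block has norm $O(L)$, which is less than $L^2/2$. This bounds $y_i^2$ from above, and compressing $YY^\top$ to the range of $P$ bounds it from below. Thus
$$y_i^2=a_i'^2+1+\beta+O(1/L)+o(1).$$
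The identities $yP_U^\perp\hat u=P_U^\perp Z\hat v$ and $yP_V^\perp\hat v=P_V^\perp Z^\top\hat u$ show that $|P_U^\perp\hat u|$ and $|P_V^\perp\hat v|$ are $O(1/L)$. They also give
$$y\,\hat u^\top(Z-E)\hat v=|P_U^\perp Z\hat v|^2+|P_V^\perp Z^\top\hat u|^2+O(1/L)=1+\beta+O(1/L)+o(1).$$
Since $\xi=y-\hat u^\top(Z-E)\hat v-\hat u^\top E\hat v$, we obtain $\xi_i-c(a_i)=O(1/L)+o(1)$ and
$$\sum_{i\le l}(a_i^2-\xi_i^2)=l\big(1+\beta+O(1/L)+o(1)\big)+\Big[|A_{[l]}|^2-|A'_{[l]}|^2+2\langle Y_{[l]},E\rangle\Big].$$

The map $A\mapsto|A_{[l]}|^2$ is convex, with subgradient $2A_{[l]}$. The bracket therefore lies between $2\langle Y_{[l]}-A'_{[l]},E\rangle$ and $2\langle Y_{[l]}-A_{[l]},E\rangle$. Both differences have rank at most $2l$ and operator norm $O(L)$, so the bracket is $o(l)$. The remaining term matches $a_i^2-c(a_i)^2=1+\beta+O(L^{-2})$.

**Step 5: the indices $i>k$.** First let $k<i\le k+K$, and put $z=z(a_\varepsilon)$. Then $z_0-o(1)\le y_i^2\le z+o(1)$. With $x$ as in Step 3, the vector
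$$(z-S)^{-1}x=\hat u-(z-y^2)(z-S)^{-1}\hat u$$
has norm at most $2+o(1)$. By (21), with probability tending to one, $|x|^2\le5/|G'(z)|\le C\varepsilon$. Hence $|V^\top\hat v|^2\le|x|/y^2\le C\sqrt\varepsilon$. Since $|\xi_i|\le|A^\top\hat u_i||V^\top\hat v_i|$, Jensen's inequality and (20) give
$$\mathbb E\sum_{k<i\le k+K}\eta_i^2\le(C\sqrt\varepsilon+o(1))D_0 .$$

For the remaining indices, use the monotonicity of $\eta_i$ and the nuclear norm bound $|\sum_{i>k}\xi_i|\le\sqrt{r\,\Xi}$:
$$\mathbb E\sum_{i>k+K}\eta_i^2\le\frac1K\,\mathbb E\Big(\sum_{i>k}\eta_i\Big)^2\le\frac rK\,\mathbb E\,\Xi=o(D_0).$$
Finally, $\chi(a^2)\le2\varepsilon$ for $a<a_\varepsilon$, so $\sum_{j>k}c(a_j)^2\le C\varepsilon D_0$.

Substituting Steps 3–5 into (19) proves (18) up to an error $C(\sqrt\varepsilon+1/L)D_0$. Let $\varepsilon\to0$ and $L\to\infty$.

For the last assertion of the theorem, fix $t<t'$ and apply Lemma 4(b) with $(\mathcal A,\mathcal B)=(\mathcal E^\circ,\mathcal E)$. Along a subsequence, either $\mathcal A(x)/\theta^2\to1$ or eventually $x'\ge x$. In both cases $\rho_n(\sqrt{t'}\sigma)\le(1+o(1))\rho_n^\circ(\sqrt t\sigma)$. The same holds with $\rho_n$ and $\rho_n^\circ$ exchanged. Now apply Theorem 2 with $\epsilon/2$. ∎

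### A.4 Proof of Corollaries 1 and 2

For Corollary 1, we have $rd=o(N)$. So Lemma 2 gives $\int_0^{C\gamma}\mathcal E=o(N)$. Lemma 4 with $\mathcal A=0$ and $\mathcal B=\mathcal E$ shows that, for fixed $t<t'$, eventually
$$ntT(t\theta^2)\le x_{t'}\le nt'T(t'\theta^2).$$
As $t\to1$, $T(t\theta^2)/T(\theta^2)\to1$ uniformly in $\theta$. Also $x(1-\chi(x))\to1+\beta$ as $x\to\infty$, so Theorem 3 gives $\mathcal E(h)\sim r(d_1+d)/h$ for $h\asymp\gamma$. Apply Theorem 2 and let $\epsilon\to0$.

For Corollary 2, we have $\chi(x)=(1-1/x)_+^2=f'(x)$, where $f$ is extended by zero on $[0,1]$. With $\mathcal E^\circ$ in place of $\mathcal E$, the objective in (3) is a positive multiple of
$$f(n\lambda^2q/d)-\frac n{rd}\int_0^qT^{-1}. \tag{22}$$
If $\lambda<\lambda_c$, its maximizer is $0$ and $\rho_n^\circ=1$. If $\lambda>\lambda_c$, its maximum is positive, so the maximizer satisfies $n\lambda^2q/d>1$. Apply this at some $\lambda_1\in(\lambda_c,\lambda)$, use Lemma 4(a) with $t'/t=\lambda^2/\lambda_1^2$, and let $\lambda_1\downarrow\lambda_c$. Together with $q<1$, this gives
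$$1-\chi(n\lambda^2/d)\le(\rho_n^\circ)^2\le1-\chi(\lambda^2/\lambda_c^2). \tag{23}$$
Part 1 now follows from Theorem 3.

Part 2 follows from (23) and the bounds $1\le n\lambda_c^2/d\le f^{-1}(2n\log2/(rd))$.

For part 3, use $q^2/2\le\int_0^qT^{-1}\le q^2/(2(1-q))$. The lower bound gives $n\lambda_c^2/d\ge\sqrt{K_*n/(rd)}$. This is attained asymptotically at $q=\sqrt{2rdf(x_*)/n}\to0$, where $x_*$ is the minimizer defining $K_*$.

If $nr\lambda^4/d\to K$, then maximizers satisfy $q\le\theta^2\to0$, and $x=n\lambda^2q/d$ stays bounded. On this range, (22) equals $f(x)-x^2/(2K)+o(1)$ uniformly. The function $(x-1)^2/x^3$ is unimodal on $(1,\infty)$. So for $K>K_*$ the limit has the unique maximizer $x_K$, which is continuous in $K$ and satisfies $\chi(x_K)=x_K/K$. Theorem 3 completes the proof. ∎

## Appendix B. Proofs of the technical lemmas

### B.1 Proof of Lemma 1

We may assume $\ell:=|M-B|\le|M+B|$. Let $e$ be a unit vector bisecting the acute angle between the lines spanned by $M-B$ and $M+B$. Then $x=|\langle e,M\rangle|$ and $y=|\langle e,B\rangle|$ satisfy
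$$|x-y|\ge\ell/\sqrt2,\qquad x+y\ge(|M|+|B|)/2.$$
The statistic $\varphi(X)=|\langle e,X\rangle|$ has the law of $|x+g|$ under $p_M$ and of $|y+g|$ under $p_B$. Both laws are sub-Gaussian with variance proxy one. For $b\ge0$, the derivative of $\mathbb E|b+g|$ is $\mathbb P(|g|\le b)\ge c(b\wedge1)$. So $\Delta=\mathbb E_M\varphi-\mathbb E_B\varphi$ satisfies $|\Delta|\ge c\varrho\ell$. By Cauchy–Schwarz,
$$\int\sqrt{p_Mp_B}\le\big(\mathbb E_Me^{-\Delta\varphi/2}\ \mathbb E_Be^{\Delta\varphi/2}\big)^{1/2}\le e^{-\Delta^2/8}.$$

For the second bound, data processing gives $\int p_M^2/p_B\le e^{\ell^2}$, which suffices if $\varrho=1$. If $\varrho<1$, then $p_B\ge e^{-1/2}p_0$, and
$$\int\frac{(p_M-p_B)^2}{p_0}=\sum_{k\ge1}\frac{|M^{\otimes2k}-B^{\otimes2k}|^2}{(2k)!}\le\sum_{k\ge1}\frac{(2k)^2\varrho^{4k-2}\ell^2}{(2k)!}\le C\varrho^2\ell^2 .$$
Hence $\int p_M^2/p_B\le1+C\varrho^2\ell^2$. ∎

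### B.2 Proof of Lemma 2

Put $A=\sqrt hM$ and $Y=A+Z$, with $Z$ standard Gaussian. Let $a_j=\sqrt h\sigma_j$ and $D_h=\sum_j(a_j^2\wedge d)$. For $k=\#\{j:a_j^2\ge d\}$,
$$|Y_{[k]}-A|\le|A-A_{[k]}|+2\sqrt{2k}\,(a_{k+1}+\|Z\|).$$
Hence $h\mathcal E(h)\le CD_h$.

The lower bound is a van Trees argument on the orthogonal group. Write $A=\sum_{j\le d}a_ju_jv_j^\top$, where $(v_1,\dots,v_d)$ is Haar distributed and $a_j=0$ for $j>d_1$. Rotating $(v_j,v_l)$ in their plane gives the first and second derivatives
$$A_{jl}=a_ju_jv_l^\top-a_lu_lv_j^\top,\qquad A_{jl}'=-a_ju_jv_j^\top-a_lu_lv_l^\top .$$
The matrices $A_{jl}$, $j<l$, are mutually orthogonal, with squared norms $b_{jl}=a_j^2+a_l^2$.

Let $\bar A=\mathbb E[A\mid Y]$. By Haar invariance, the derivative of $\langle\bar A(y)-A,A_{jl}\rangle e^{-|y-A|^2/2}$ along this rotation integrates to zero. This gives
$$b_{jl}=\mathbb E\big\langle\bar A-A,\ A_{jl}'+\langle Z,A_{jl}\rangle A_{jl}\big\rangle .$$
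Sum over $j<l$ with weights $w_{jl}=1/(b_{jl}+d)$, and put $S=\sum w_{jl}b_{jl}$. We have
$$\Big|\sum w_{jl}A'_{jl}\Big|^2\le\sum_j\frac{a_j^2d^2}{(a_j^2+d)^2}\le D_h,\qquad\sum w_{jl}^2b_{jl}^2\le S\,(1\wedge|A|^2/d).$$
The Cauchy–Schwarz inequality gives
$$S\le\sqrt{h\mathcal E(h)}\,\Big(\sqrt{D_h}+\sqrt{S\,(1\wedge|A|^2/d)}\Big).$$
Since $S\ge\frac{d-1}2\sum_ja_j^2/(a_j^2+d)\ge D_h/8$, we get $h\mathcal E(h)\ge cD_h$.

If $|A|^2=o(d)$, then $S\sim D_h=|A|^2$. The same inequality gives $h\mathcal E(h)\ge(1-o(1))|A|^2$. ∎

### B.3 Proof of Lemma 3

(a) We have $\phi_b''(x)=b^2\,\mathbb E\operatorname{sech}^2(b(b+x+g))\in[0,b^2]$. This gives the lower bound, and the upper bound for $b\le1$.

Now let $b>1$. For $|x|\le b/2$,
$$\phi_b''(x)\le b^2\big(\mathbb P(g<-b/4)+4e^{-b^2/2}\big)\le C.$$
For $|x|>b/2$, the bound $|\phi_b'|\le b$ shows that the remainder is at most $2b|x|\le4x^2$.

(b) Since $\Gamma_X$ is odd in $X$, we may take $X=M+Z$. Put $\Delta=M-B$ and $Q=\mathbb E(\tanh\langle X,M\rangle-\tanh\langle X,B\rangle)^2$. The quantity to be bounded is at most $2\tau|\Delta|^2+2\theta^2Q$. There are three cases.

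- If $\theta\le1$, then $Q\le\mathbb E\langle X,\Delta\rangle^2\le2|\Delta|^2$.
- If $\theta>1$ and $|\Delta|\ge\theta/2$, then $\theta^2Q\le16|\Delta|^2$.
- Otherwise, every $B'$ on the segment from $B$ to $M$ has $|B'|\le\theta$ and $\langle M,B'\rangle\ge\theta^2/2$. So $\mathbb E\operatorname{sech}^8\langle X,B'\rangle\le Ce^{-c\theta^2}$. Integrating along the segment and using Cauchy–Schwarz gives $Q\le C\theta^2e^{-c'\theta^2}|\Delta|^2$.

In each case $\theta^2Q\le C\tau|\Delta|^2$. ∎

### B.4 Proof of Lemma 4

The integrand of $\Phi_t^{\mathcal A}$ is continuous, nonnegative at $0$, and negative beyond $ntT(t\theta^2)$. So a maximizer $x$ exists and the integrand vanishes there. With $m=\theta^2-\mathcal A(x)$, this says $x=ntT(tm)$.

Put $\bar x=xt'/t$. The difference $\Phi_{t'}^{\mathcal A}-\Phi_t^{\mathcal A}$ is increasing, so $\Phi_{t'}^{\mathcal A}(y)\le\Phi_{t'}^{\mathcal A}(x)$ for $y\le x$. On $[x,\bar x]$, the derivative of $\Phi_{t'}^{\mathcal A}$ is at least $m(1-t/t')$, which is positive when $x>0$. This proves (a).

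In (b), we have $m\ge c\theta^2$, so $x\asymp\bar x-x\asymp\gamma$. The preceding bounds show that
$$\Phi_{t'}^{\mathcal A}(\bar x)-\Phi_{t'}^{\mathcal A}(y)\gtrsim N\qquad\text{for all }y\le(x+\bar x)/2.$$
Replacing $\mathcal A$ by $\mathcal B$ changes this difference by $o(N)$. Hence eventually $x'>(x+\bar x)/2\ge x+c'\gamma$. ∎
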